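\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}

\newcommand\B{\mathbb{B}}
\newcommand\C{\mathbb{C}}
\newcommand\Q{\mathbb{Q}}
\newcommand\R{\mathbb{R}}
\newcommand\Z{\mathbb{Z}}
\newcommand\Oscr{\mathscr{O}}
\newcommand\Tscr{\mathscr{T}}
\newcommand\Zscr{\mathscr{Z}}
\newcommand\CAP{\mathrm{CAP}}
\newcommand\dist{\operatorname{dist}}
\newcommand\di{\partial}

\begin{document}
\title[The Oka principle can stop at any dimension]{The Oka principle for a projective manifold can stop at any dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every $k\ge1$ we construct a projective manifold, birational to an abelian variety, that satisfies the Oka principle with approximation and interpolation for all Stein sources of dimension at most $k$, but not for $\C^{k+1}$. In particular, the Oka principle for special manifolds in the sense of Campana already fails for Stein surfaces. The obstruction is a theorem of Picard--Landau type for subvarieties of higher codimension.
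\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A complex manifold $Y$ has the convex approximation property in dimension $k$, written $\CAP_k$, if holomorphic maps to $Y$ from a neighbourhood of a compact convex set in $\C^k$ can be approximated uniformly on that set by entire maps $\C^k\to Y$. The Oka manifolds are those with $\CAP_k$ for all $k$; see \cite{F06} and \cite[Chap.\ 5]{F17}. It is now known that $\CAP_{\dim Y}$ suffices \cite[Corollary 1.5]{ADGWX}.

We shall say that $Y$ \emph{satisfies the Oka principle in dimension $k$} if the following holds. Let $X$ be a Stein manifold with $\dim X\le k$, let $K\subset X$ be a compact $\Oscr(X)$-convex set, and let $X'\subset X$ be a closed complex subvariety. Then every continuous map $f:X\to Y$ that is holomorphic near $K\cup X'$ is homotopic, relative to $X'$, to a holomorphic map that approximates $f$ on $K$ as closely as desired and agrees with $f$ to any given finite order along $X'$. This property implies $\CAP_k$. We call the supremum of such $k$ the \emph{Oka dimension} of $Y$. It is infinite precisely when $Y$ is Oka. The case $k=1$ is the subject of the theory of Oka-1 manifolds of Alarc\'on and Forstneri\v c \cite{AF}.

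Forstneri\v c and L\'arusson proved that a projective manifold is Oka if and only if it is elliptic \cite{FL}. This leaves the question of how much of the Oka principle is dictated by birational geometry. Gromov proposed that all of it should hold for manifolds that do not dominate a variety of general type \cite[3.4.F]{Gromov}, and the same was later asked for the special manifolds of Campana \cite{Campana}. For one-dimensional sources birational geometry is the right setting, since the Oka-1 property of compact manifolds is a bimeromorphic invariant \cite[Corollary 3.2]{FL1}. For sources of large dimension it is not. Wu and Zhou \cite{WZ} have just constructed blow-ups of abelian varieties that are Oka-1 but fail $\CAP_{402}$. Their work leaves open whether the Oka principle survives on special manifolds for sources of small dimension, for instance for Stein surfaces. Our main result answers this.

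\begin{theorem}\label{th:main}
For every integer $k\ge1$ there is a projective manifold $Y$, obtained from an abelian variety by finitely many blow-ups with smooth centres of codimension $k+1$, with the following properties.
\begin{enumerate}
\item[(a)] $Y$ satisfies the Oka principle in dimension $k$.
\item[(b)] All entire maps $\C^{k+1}\to Y$ satisfy a fixed nontrivial algebraic differential equation. In particular, $Y$ fails $\CAP_{k+1}$, and some finite jet of a map $(\C^{k+1},0)\to Y$ is not the jet of an entire map.
\end{enumerate}
\end{theorem}

Thus every positive integer is the Oka dimension of a special projective manifold. Part (a) comes from a general result: blowing up an Oka manifold in codimension $c$ preserves the Oka principle in dimension $c-1$ (Proposition \ref{prop:blowup}). Part (b) shows that this bound is sharp for every $c$. Noncompact manifolds that separate $\CAP_k$ from $\CAP_{k+1}$ were given in \cite[Example 6.1]{F06}. They rely on the transcendental unavoidable sets of Rosay and Rudin \cite{RR}.

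To describe the differential equation, let $A=\C^n/\Lambda$ be a complex torus and $f$ a holomorphic map to $A$ from an open set in $\C^c$. The partial derivatives of $f$ are well defined maps to $\C^n$. For $\ell\ge1$ consider the generalised Wronskian
\begin{equation}\label{eq:W}
W_\ell(f)=\bigwedge_{1\le|\alpha|\le\ell}\di^\alpha f,
\end{equation}
with values in $\bigwedge^N\C^n$, where $N=\binom{\ell+c}{c}-1$. When $N\le n$, it is nonzero for a generic $\ell$-jet. If $Z\subset A$ is a submanifold of codimension $c$, a \emph{transverse intersection} of $f$ with $Z$ is a point $z$ with $f(z)\in Z$ and $df_z(\C^c)\oplus T_{f(z)}Z=\C^n$. We write $\B^c$ for the unit ball in $\C^c$.

\begin{theorem}\label{th:landau}
For every $c\ge2$ there are an abelian variety $A$, a finite family $\Zscr$ of smooth subvarieties of codimension $c$, an integer $\ell$ with $N\le\dim A$, and a constant $C$, such that
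\[
|W_\ell(f)(0)|\le C
\]
for every holomorphic map $f:\B^c\to A$ that has no transverse intersection with any member of $\Zscr$. Every entire map $f:\C^c\to A$ with no such intersection satisfies $W_\ell(f)\equiv0$.
\end{theorem}

The use of blow-ups of abelian varieties to constrain holomorphic maps goes back to Winkelmann \cite{Winkelmann}. As in \cite{WZ}, we impose a Diophantine condition on the periods and place the centres so that every long complex disc passes close to one of them. A map that is very long in one direction must then be thin in another. Wu and Zhou deduce a bound on Jacobians, which needs many thin directions and hence a source of large dimension. The new point here is that one thin direction is enough, because it makes almost all factors of the Wronskian \eqref{eq:W} small. Generalised Wronskians and jet differentials for maps from $\C^c$ have been used before to prove hyperbolicity from the positivity of line bundles \cite{Etesse,PR}. Our vanishing theorem has a Diophantine source instead.

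Theorems \ref{th:landau} and \ref{th:main} are proved in Sections \ref{sec:landau} and \ref{sec:main}. In Section \ref{sec:further} we give a special manifold none of whose projective models has $\CAP_2$. We also show that the Oka dimension can be prescribed at will on disjoint compact sets in the base of a smooth projective family. Our method relies on holomorphic $1$-forms, and it does not decide whether simply connected Calabi--Yau manifolds are Oka.

We need the following results of An, Du, Guo, Wang, and Xie \cite[Theorems 1.3, 1.4, and 1.9]{ADGWX}, although not for Theorem \ref{th:landau}. A connected complex manifold $Y$ of dimension $n$ is Oka in each of these cases.
\begin{enumerate}
\item[(O1)] Every $y\in Y$ has a neighbourhood $V$ with holomorphic maps $h_1,\ldots,h_n:V\times\C\to Y$ such that $h_j(\cdot,0)=\mathrm{id}_V$ and the vectors $\di_th_j(y,0)$ form a basis of $T_yY$.
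\item[(O2)] For every $y\in Y$ there is a holomorphic map $\C^n\to Y$ that takes $0$ to $y$ and has invertible differential at $0$.
\item[(O3)] The complement of a proper closed analytic subset of $Y$ is Oka.
\end{enumerate}

\section{Proof of Theorem \ref{th:landau}}\label{sec:landau}

Fix $c\ge2$ and set $g=2c-1$. The variety $A$ will be a high power of an abelian variety $B$ of dimension $g$, which we choose first.

\begin{lemma}\label{lem:periods}
Arbitrarily close to $iI_g$ there is a symmetric matrix $\tau$ with algebraic entries such that any $g$ vectors in $\Z^g+\tau\Z^g$ that are linearly independent over $\Z$ form a basis of $\C^g$.
\end{lemma}

\begin{proof}
Such vectors are the columns of $U+\tau V$, where $U$ and $V$ are integer $g\times g$ matrices with no common null vector. We claim that the polynomial $\sigma\mapsto\det(U+\sigma V)$ does not vanish identically on complex symmetric matrices. Choose $\sigma$ so that $M=U+\sigma V$ has the largest possible rank. If $M$ is singular, take $x,y\ne0$ with $Mx=0$ and $y^tM=0$. Then $Vx\ne0$, so there is a symmetric $\sigma'$ with $y^t\sigma'Vx\ne0$. For small $\epsilon\ne0$ the rank of $M+\epsilon\sigma'V$ exceeds that of $M$, a contradiction.

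These polynomials have rational coefficients and degree at most $g$. Set $\tau_{ab}=i\delta_{ab}+\epsilon\,2^{1/p_{ab}}$ for $a\le b$, where $\epsilon\ne0$ is a small rational number and the $p_{ab}$ are distinct primes larger than $g$. The numbers $2^{1/p_{ab}}$ generate an extension of $\Q(i)$ of degree $\prod p_{ab}$. Hence no nonzero rational polynomial of degree at most $g$ vanishes at $\tau$.
\end{proof}

Let $\Lambda_B=\Z^g+\tau\Z^g$ and $B=\C^g/\Lambda_B$, and put
\[
G=B^c=\C^d/\Gamma,\qquad d=cg,\quad \Gamma=\Lambda_B^c.
\]
The next lemma says that a long complex disc in $G$ comes polynomially close to every point of some real ball of dimension $2c$.

\begin{lemma}\label{lem:lines}
There is $q\ge1$ with the following property. For every $\eta\in(0,\frac12]$ and every unit vector $v\in\C^d$ there is a real subspace $\Pi\subset\C^d$ of dimension $2c$ such that each $x\in\Pi$ with $|x|\le1$ lies within distance $\eta$ of the set $\Gamma+\{tv:t\in\C,\ |t|\le\eta^{-q}\}$.
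\end{lemma}

\begin{proof}
Let $\lambda_1,\ldots,\lambda_j\in\Gamma$, with $j\le g$, be independent over $\Z$ and have length at most $H$, where $H\ge2$. They are also independent over $\C$. Indeed, their components in any one factor generate a subgroup of $\Lambda_B$ of rank at most $g$, and a basis of this subgroup is independent over $\C$ by Lemma \ref{lem:periods}. A complex relation among the $\lambda_l$ therefore holds already in $\C\otimes_\Z\Gamma$.

The entries of the matrix $M=(\lambda_1,\ldots,\lambda_j)$ lie in a fixed number field, have bounded denominators, and have conjugates of size $O(H)$. Applying Liouville's inequality to a nonzero $j\times j$ minor, we see that the least singular value of $M$ is at least $H^{-\kappa_0}$, where $\kappa_0$ depends only on $B$ and $c$.

Let $E$ be the real span of $\lambda_1,\ldots,\lambda_j$. Suppose that $v$ and $iv$ are within distance $\delta$ of $Ma$ and $Mb$, where $a,b\in\R^j$. Then $|M(b-ia)|\le2\delta$, so $|a|\le2\delta H^{\kappa_0}$ and $1\le\delta+2g\delta H^{\kappa_0+1}$. Hence, for a fixed $\kappa$,
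\begin{equation}\label{eq:angle}
\dist(u,E)\ge H^{-\kappa}\quad\text{for at least one }u\in\{v,iv\}.
\end{equation}

Put $\delta=\eta/g$. We construct independent vectors $\lambda_1,\ldots,\lambda_g\in\Gamma$, each within distance $\delta$ of the line $\C v$. Suppose that $j<g$ of them have been found, and take $H$, $E$, and $u$ as above. By the pigeonhole principle in $G$, there are an integer $\nu$ with $1\le\nu\le C\delta^{-2d}$ and a vector $\lambda_{j+1}\in\Gamma$ such that
\[
|2\nu H^\kappa u-\lambda_{j+1}|\le\delta.
\]
By \eqref{eq:angle}, $\dist(\lambda_{j+1},E)\ge2-\delta>0$, so $\lambda_{j+1}$ is independent of its predecessors. After $g$ steps we have vectors whose lengths are bounded by a fixed power $H$ of $1/\eta$.

Let $E$ now be their real span, take $u$ as in \eqref{eq:angle}, and set $\Pi=E\oplus\R u$. If $x=au+\sum a_l\lambda_l\in\Pi$ and $|x|\le1$, then $|a|\le H^\kappa$. Modulo $\Gamma$ we may assume that $0\le a_l<1$. Replacing each $\lambda_l$ by its orthogonal projection to $\C v$ moves the point by at most $g\delta=\eta$, and gives a point $tv$ with $|t|\le H^\kappa+gH$.
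\end{proof}

Let $\Theta$ be the theta divisor of $G$. The line bundle $L=\Oscr(4\Theta)$ is very ample. For $s\in H^0(G,L)^c$ let $Z(s)$ be the zero scheme of $s$. We do not distinguish between a subvariety of $G$ and its preimage in $\C^d$.

Call a finite family of smooth subvarieties of $G$ of codimension $c$ \emph{blocking} if there is $\gamma\in(0,1)$ for which the following holds. Given $x\in\C^d$, a real subspace $\Pi$ of dimension $2c$, and a complex subspace $P$ of dimension $c$, there are a member $Z$ of the family and a point $y\in Z\cap(x+\Pi)$ with $|y-x|<1$ such that
\begin{equation}\label{eq:gamma}
\dist(v,T_yZ)\ge\gamma\quad\text{for all unit vectors }v\in P.
\end{equation}

\begin{lemma}\label{lem:blocking}
There is a blocking family of the form $\{Z(s^\nu)\}_\nu$ that remains blocking when the $s^\nu$ are slightly perturbed and each member is slightly translated.
\end{lemma}

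\begin{proof}
Fix $(x,\Pi,P)$. In suitable complex linear coordinates, $\Pi$ is the subspace $\C^a\times\R^{2b}$ of $\C^a\times\C^{2b}\subset\C^d$, where $a+b=c$. Applying $(x_1,x_2)\mapsto x_1+ix_2$ to pairs of the last $2b$ coordinates gives a complex linear map to $\C^c$ that is injective on $\Pi$. Hence the complex subspaces of codimension $c$ that are transverse to both $\Pi$ and $P$ form a nonempty open set. By Bertini's theorem, one of them is the tangent space at $x$ of a smooth $Z(s)$ of codimension $c$ through $x$.

By the implicit function theorem, this $Z(s)$ and its small perturbations and translates serve for all triples near $(x,\Pi,P)$, with the same $\gamma$. The space of triples is compact modulo $\Gamma$, so finitely many $Z(s)$ suffice.
\end{proof}

We can now define the data in the theorem. Set
\begin{equation}\label{eq:theta}
\theta=\frac1{2q+1}.
\end{equation}
Choose $\ell$ with $\theta\ell\ge2c$, and then $m\ge c$ with $gm\ge N$. Let $A=B^m$. For each subset $I\subset\{1,\ldots,m\}$ with $c$ elements, let $p_I:A\to G$ be the projection and let $\Zscr_I$ be any blocking family. Put
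\begin{equation}\label{eq:Z}
\Zscr=\{p_I^{-1}(Z): |I|=c,\ Z\in\Zscr_I\}.
\end{equation}
It is essential that $\theta$ does not depend on $m$. In contrast, the constants denoted by $C$ below may depend on all these choices, but not on the map under consideration.

Call a holomorphic map $f$ from a ball in $\C^c$ to $A$ \emph{admissible} if it has no transverse intersection with a member of $\Zscr$. Write $W=W_\ell(f)$, and let $D_j$ be the array of $j\times j$ minors of the Jacobian matrix $Df$. All norms are Euclidean. If $\sigma_1\ge\cdots\ge\sigma_c$ are the singular values of $Df$, then $|D_j|$ is comparable to $\sigma_1\cdots\sigma_j$. We say that $f$ is \emph{$\epsilon$-uniform} on the ball $\B(a,\rho)$ if, for $j\in\{1,c-1,c\}$,
\[
D_j(a)\ne0\quad\text{and}\quad|D_j(z)-D_j(a)|\le\epsilon|D_j(a)|\ \text{ for }z\in\B(a,\rho).
\]

\begin{lemma}\label{lem:thin}
If $\epsilon>0$ is small enough, then every admissible $\epsilon$-uniform map $f:\B^c\to A$ satisfies $\sigma_c\le C\sigma_1^{-\theta}$ at the origin.
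\end{lemma}

\begin{proof}
Choose $c$ rows of $Df(0)$ whose determinant has the largest modulus. By Cramer's rule, every row is a combination of these with coefficients of modulus at most $1$. The chosen rows belong to at most $c$ factors of $A$. Let $I$ contain these factors, and let $F:\B^c\to\C^d$ be a lift of $p_I\circ f$. The singular values of $DF(0)$ are then comparable to those of $Df(0)$, and $F$ is $C\epsilon$-uniform.

Let $M$ and $s$ be the largest and smallest singular values of $DF(0)$, and let $P$ be its image. We must show that $s\le CM^{-\theta}$. Since $s\le M$, we may assume that $M$ is large. Let $\gamma$ be the constant of the family $\Zscr_I$. If $\epsilon$ is small, then for every $z\in\B^c$:
\begin{enumerate}
\item[(i)] the least singular value of $DF(z)$ is at least $s/C$, since it is comparable to the ratio of the norms of the minors of orders $c$ and $c-1$;
\item[(ii)] each unit vector in the image of $DF(z)$ is within distance $\gamma/4$ of a unit vector in $P$, since the minors of order $c$ are the Pl\"ucker coordinates of this image.
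\end{enumerate}

Put $\eta=M^{-\theta}$, so that $M=\eta^{-2q-1}$. Choose unit vectors $e$ and $v$ with $DF(0)e=Mv$, and let $\Pi$ be given by Lemma \ref{lem:lines}. Take $Z\in\Zscr_I$ and $y\in Z$ for the triple $(F(0),\Pi,P)$. After translating $y$ by an element of $\Gamma$, we have $|F(0)+tv-y|\le\eta$ for some $t$ with $|t|\le\eta^{-q}$. The point $z_1=te/M$ satisfies $|z_1|\le\eta^{q+1}\le1/4$. The Schwarz lemma gives $|DF(z)-DF(0)|\le CM|z|$, and therefore
\[
|F(z_1)-y|\le\eta+CM|z_1|^2\le C\eta.
\]

There is $r>0$, depending only on the families $\Zscr_I$, such that $Z\cap\B(y,r)$ is the zero set of a holomorphic map $h:\B(y,r)\to(T_yZ)^\perp\cong\C^c$ whose differential is everywhere within $\gamma/4$ of the orthogonal projection, in the operator norm. Consider $\phi=h\circ F$ on the open set $O=F^{-1}(\B(y,r))$, which contains $z_1$. We have $|\phi(z_1)|\le C\eta$. By \eqref{eq:gamma}, (i), and (ii),
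\[
|D\phi(z)\xi|\ge\frac\gamma2|DF(z)\xi|\ge\frac sC|\xi|,\qquad z\in O,\ \xi\in\C^c.
\]
Lift the segment from $\phi(z_1)$ to $0$ by $\phi$, starting at $z_1$. As long as the lift exists, its length is at most $C\eta/s$, and the length of its image under $F$ is at most $C\eta$. If $s/\eta$ exceeds a fixed constant, then the lift stays in the compact set $\{|z|\le1/2,\ |F(z)-y|\le r/2\}\subset O$, so it exists up to the end. Its endpoint is a transverse intersection of $f$ with $p_I^{-1}(Z)$. As $f$ is admissible, we conclude that $s\le C\eta$.
\end{proof}

The next lemma is the key step. It converts one thin direction into a bound on the Wronskian.

\begin{lemma}\label{lem:wronskian}
If $\epsilon>0$ is small enough, then every admissible $\epsilon$-uniform map $f:\B^c\to A$ satisfies $|W|\,(1+|Df|^2)\le C$ at the origin.
\end{lemma}

\begin{proof}
Let $M=\sigma_1$ and $s=\sigma_c$ at the origin. Let $\Delta$ be a minor of $Df$ of order $c-1$ with the largest modulus at $0$. We may assume that it uses the first $c-1$ columns. For small $\epsilon$ we have $|\Delta|\ge|D_{c-1}(0)|/C$ on $\B^c$. By Cramer's rule there are holomorphic functions $a_1,\ldots,a_{c-1}$ on $\B^c$, bounded by $C$, such that
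\begin{equation}\label{eq:relation}
\di_cf=\sum_{i<c}a_i\,\di_if+e,
\end{equation}
where $e$ vanishes in the rows used by $\Delta$. Up to sign, the other entries of $e$ are minors of order $c$ divided by $\Delta$. Hence $|e|\le Cs$ on $\B^c$.

Call a multi-index $\beta$ \emph{pure} if $\beta_c=0$. Differentiating \eqref{eq:relation} repeatedly and using the Cauchy estimates, we obtain on $\B(0,\frac12)$, by induction on $|\alpha|\le\ell$,
\[
\di^\alpha f=\sum_{\beta\text{ pure},\ 1\le|\beta|\le|\alpha|}a_{\alpha\beta}\,\di^\beta f+e_\alpha,\qquad|a_{\alpha\beta}|\le C,\quad|e_\alpha|\le Cs.
\]
(In the inductive step, a term $\di_c\di^\beta f$ with $\beta$ pure is replaced by $\di^\beta$ of the right-hand side of \eqref{eq:relation}.) In the wedge product \eqref{eq:W} we may thus replace $\di^\alpha f$ by $e_\alpha$ whenever $\alpha$ is not pure. The number of pure factors is $p=\binom{\ell+c-1}{c-1}-1$, and each has norm at most $CM$ at the origin. The number of other factors is
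\[
N-p=\binom{\ell+c-1}{c}=(p+1)\frac\ell c\ge\frac{2(p+1)}\theta.
\]
Therefore $|W(0)|\le CM^ps^{N-p}$. If $M\le1$, this is bounded. If $M\ge1$, Lemma \ref{lem:thin} gives $|W(0)|\le CM^{-p-2}$.
\end{proof}

Fix such an $\epsilon<1$, and let $w=\sum_{1\le|\alpha|\le\ell}|\alpha|$. Replacing $f(z)$ by $f(a+\rho z)$ multiplies $W$ by $\rho^w$. Hence, if $f$ is admissible and $\epsilon$-uniform on $\B(a,\rho)$ with $\rho\le1$, then
\begin{equation}\label{eq:scaled}
|W(a)|\,(1+|Df(a)|^2)\le C\rho^{-w-2}.
\end{equation}
It remains to find balls of uniformity that are not too small.

\begin{lemma}\label{lem:uniform}
Let $\Psi$ be a vector-valued holomorphic map on $\B(a,r)$ with $e^{-T}\le|\Psi|\le e^T$, where $T\ge1$, and let $0<\delta<1$. There is a ball $\B(b,\rho)\subset\B(a,r)$ with $\rho=\delta r/(32T)$ on which $|\Psi-\Psi(b)|\le\delta|\Psi(b)|$.
\end{lemma}

\begin{proof}
Let $r'=r/(8T)$ and start with $b=a$. Whenever $\B(b,r')$ contains a point at which $|\Psi|>e|\Psi(b)|$, move $b$ to that point. There are at most $2T$ moves, so the balls remain in $\B(a,r)$. At the end, $|\Psi-\Psi(b)|\le4|\Psi(b)|$ on $\B(b,r')$. Now apply the Schwarz lemma.
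\end{proof}

\begin{proof}[Proof of Theorem \ref{th:landau}]
For an admissible map $f$ on $\B^c$, put
\[
Q=\max\bigl\{|W|^{1/w},\ (|W|\,|Df|)^{1/(w+1)}\bigr\}.
\]
This quantity scales like a first derivative. We show that $Q(0)\le C$, beginning with Brody's reparametrisation \cite{Brody}. We may assume that $f$ is holomorphic near the closed ball and that $Q(0)$ is large. Let $a$ maximise $(1-|z|)Q(z)$, and replace $f(z)$ by $f(a+(1-|a|)z/4)$. The new map is admissible on $\B(0,2)$ and satisfies
\[
Q(0)=R,\qquad Q\le2R\ \text{ on }\B(0,2),
\]
where $R\ge e$ is at least a quarter of the original value $Q(0)$. It suffices to bound $R$.

The holomorphic maps $R^{-w}W$ and $R^{-w-1}W\otimes Df$ are bounded by $2^{w+1}$, and one of them has norm $1$ at the origin. So there is $r_0\in(0,\frac14]$, depending only on $w$, such that
\begin{equation}\label{eq:Qlower}
Q\ge R/2\ge1\quad\text{on }\B_0=\B(0,r_0).
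\end{equation}
Let $\mu$ be the maximum of $|W|$ on $\overline{\B}_0$, attained at $b$, and set
\[
T=\log R+\log^+(1/\mu).
\]
The function $u=w\log(2R)-\log|W|$ is nonnegative and superharmonic on $\B(0,2)$, and $u(b)\le CT$. Its integral over $\B(b,\frac32)\supset\B^c$ is therefore at most $CT$. The function $\log|Df|$ is subharmonic and at most $u+\log(2R)$, so $|Df|\le e^{CT}$ on $\B(0,\frac12)$. Hence all derivatives of $f$ of orders $1,\ldots,\ell$ are bounded by $e^{CT}$ on $\B_0$.

By \eqref{eq:Qlower} it follows that $|W|\ge e^{-CT}$ on $\B_0$. Since $\di_1f\wedge\cdots\wedge\di_cf$ is a factor of $W$, and $|D_c|\le C|D_j|\,|Df|^{c-j}$, we obtain
\[
e^{-CT}\le|D_j|\le e^{CT}\quad\text{on }\B_0,\qquad j=1,\ldots,c.
\]
Apply Lemma \ref{lem:uniform} with $\delta=\epsilon/3$ to $D_1$, $D_{c-1}$, and $D_c$ in turn, each time within the ball found at the previous step. This gives a ball $\B(z_0,\rho)\subset\B_0$ with $\rho\ge T^{-3}/C$ on which $f$ is $\epsilon$-uniform. By \eqref{eq:scaled},
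\[
|W|\,(1+|Df|^2)\le CT^{3w+6}\quad\text{at }z_0.
\]
Together with \eqref{eq:Qlower} and $|W(z_0)|\le\mu$, this yields, at $z_0$,
\[
(R/2)^{2w}\le|W|^2(1+|Df|)^2\le C\min\{\mu,T^{3w+6}\}\,T^{3w+6}.
\]
If $\mu\ge1$, then $T=\log R$. If $\mu<1$, then $\mu T^{3w+6}\le C(\log R)^{3w+6}$. In both cases $(R/2)^{2w}\le C(\log R)^{6w+12}$, so $R$ is bounded. This proves the first assertion.

If $f$ is entire and admissible, apply the first assertion to $f(a+rz)$. It gives $r^w|W(a)|\le C$ for all $a\in\C^c$ and $r>0$, so $W\equiv0$.
\end{proof}

\section{Proof of Theorem \ref{th:main}}\label{sec:main}

Closed submanifolds $Z_1,\ldots,Z_r$ of codimension $c$ in a complex manifold $M$ are in \emph{general position} if, at every point, the conormal spaces of those passing through it are linearly independent. The fibre product $Y$ over $M$ of the blow-ups of $M$ along the $Z_j$ is then smooth. Indeed, locally over $M$ it is a product of a polydisc and blow-ups of balls in $\C^c$ at the origin. It is also the result of blowing up $Z_1$, then the strict transform of $Z_2$, and so on. We call $Y$ the blow-up of $M$ along the family $\{Z_j\}$.

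\begin{proposition}\label{prop:blowup}
Let $M$ be a connected Oka manifold and $c\ge2$. The blow-up $Y$ of $M$ along a finite family of closed submanifolds of codimension $c$ in general position satisfies the Oka principle in dimension $c-1$.
\end{proposition}

\begin{proof}
We use a deformation to the normal cone. Let $t_1,\ldots,t_r$ be coordinates on $\C^r$. The submanifolds $Z_j\times\{t_j=0\}$ of $M\times\C^r$ are in general position. Let $Y'$ be the blow-up along this family. It contains the Oka manifold $M\times(\C^*)^r$ as the complement of an analytic subset, so it is Oka by (O3).

The local model for each factor of $Y'$ is
\[
\bigl\{((x,t),[\xi:\omega])\in(\C^c\times\C)\times\mathbb P^c:(x,t)\in\C\cdot(\xi,\omega)\bigr\}.
\]
Here $\{\xi=0\}$ is the strict transform of $\{x=0\}$ and has codimension $c$. On its complement, the map $((x,t),[\xi:\omega])\mapsto(x,[\xi])$ is a holomorphic retraction onto $\{\omega=0\}$, which is the blow-up of $\C^c$ at the origin. Globally, let $\Sigma\subset Y'$ be the union of the strict transforms of the $Z_j\times\C^r$, and identify $Y$ with the strict transform of $M\times\{0\}$. Then $\Sigma$ is a finite union of closed submanifolds of codimension $c$, disjoint from $Y$, and the projection $M\times\C^r\to M$ induces a holomorphic retraction
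\[
\varrho:Y'\setminus\Sigma\to Y.
\]

Let $X$, $K$, $X'$, and $f:X\to Y\subset Y'$ be as in the definition in Section \ref{sec:intro}, with $\dim X\le c-1$. Since $Y'$ is Oka, the problem has a solution $F:X\to Y'$; see \cite[Theorem 5.4.4 and Sect.\ 5.15]{F17}. We deform $F$ so that it avoids $\Sigma$.

By \cite[Corollary 8.8.7]{F17}, there is a holomorphic map $S:X\times\C^p\to Y'$ with $S(\cdot,0)=F$ such that $S(x,\cdot)$ is a submersion at $0$ for every $x$. Choose finitely many functions $h_i\in\Oscr(X)$ that vanish to the required order along $X'$ and have no other common zeros. For $\zeta=(\zeta_i)$ with $\zeta_i\in\C^p$, set
\[
F_\zeta(x)=S\Bigl(x,\sum_ih_i(x)\zeta_i\Bigr).
\]
Let $K_1\subset X$ be compact. The compact set $K_1\cap F^{-1}(\Sigma)$ is disjoint from $X'$. For $x$ near this set and $\zeta$ small, the map $(x,\zeta)\mapsto F_\zeta(x)$ is a submersion, so the preimage of $\Sigma$ has codimension $c>\dim X$. Thus $F_\zeta(K_1)\cap\Sigma=\varnothing$ for almost every small $\zeta$.

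Repeat this along an exhaustion of $X$ by compact sets, taking each deformation so small on the corresponding compact set that the sequence converges and the earlier avoidance and approximation are preserved. The deformations concatenate to a homotopy relative to $X'$. We obtain a new solution $F$ with values in $Y'\setminus\Sigma$.

The homotopy $X\times[0,1]\to Y'$ from $f$ to $F$ avoids $\Sigma$ on the closed set $(X\times\{0,1\})\cup(X'\times[0,1])$. Its domain has real dimension at most $2c-1$, while $\Sigma$ has real codimension $2c$. By general position it can be moved off $\Sigma$ without changing it on that closed set. Composing with $\varrho$ shows that $\varrho\circ F$ solves the problem in $Y$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
Let $c=k+1$, and take $A$ and $\Zscr$ as in \eqref{eq:Z}, using the family from Lemma \ref{lem:blocking} for every $I$. Translate the members of $\Zscr$ by small, general, independent elements of $A$. By Kleiman's transversality theorem \cite{Kleiman} they are then in general position. By Lemma \ref{lem:blocking} the new family is still of the form \eqref{eq:Z}. Let $\pi:Y\to A$ be the blow-up along it. Part (a) follows from Proposition \ref{prop:blowup}.

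Let $F$ be a holomorphic map from a ball in $\C^c$ to $Y$, and let $Z\in\Zscr$. The pullback of the ideal of $Z$ by $\pi$ is locally principal, and hence so is its pullback by $\pi\circ F$. At a transverse intersection this pullback would be the maximal ideal of a point in $\C^c$, which is not principal because $c\ge2$. Thus $\pi\circ F$ is admissible. By Theorem \ref{th:landau}, every entire map $F:\C^c\to Y$ satisfies
\[
W_\ell(\pi\circ F)\equiv0.
\]

Since $N\le\dim A$, there is a germ $f:(\C^c,0)\to A$ with $W_\ell(f)(0)\ne0$ and with $f(0)$ outside all members of $\Zscr$. It lifts to $Y$ near a small closed ball. The $\ell$-jet of this lift is not the jet of an entire map. By the Cauchy estimates, the lift is not a uniform limit of entire maps on that ball either. This proves (b).
\end{proof}

\section{Further results and remarks on the Oka dimension}\label{sec:further}

The manifolds in Theorem \ref{th:main} become Oka after blowing down. Because Theorem \ref{th:landau} excludes only transverse intersections, it also gives an obstruction that is present on every birational model.

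\begin{theorem}\label{th:conics}
There is a special projective manifold none of whose smooth projective birational models has $\CAP_2$.
\end{theorem}

\begin{proof}
Take $c=2$, and use the family from Lemma \ref{lem:blocking} in \eqref{eq:Z}. Since $L$ is a square, each member $Z_j$ of $\Zscr$ is cut out by two sections $s_j,s_j'$ of the square of a line bundle on $A$, and this line bundle has a nonzero section $\psi_j$. Consider the product over the field $\C(A)$ of the conics
\begin{equation}\label{eq:conic}
\psi_j^2=s_j\,y_j^2+s_j'\,z_j^2.
\end{equation}
Let $Y$ be any smooth projective model of its function field. The map $\pi:Y\to A$ is a morphism because $A$ is abelian. Its general fibre is rational, so $Y$ is special \cite[Sect.\ 3]{Campana}. Let $U\subset Y$ be a nonempty Zariski-open set on which all $y_j$ and $z_j$ are regular and all $\psi_j$ are nonzero.

Let $F:\C^2\to Y$ be a holomorphic map whose image meets $U$, and suppose that $\pi\circ F$ has a transverse intersection with $Z_j$. In a local frame, the pullbacks $u,v$ of $s_j,s_j'$ are coordinates at that point. Pulling back \eqref{eq:conic} and clearing denominators gives convergent power series $x\ne0$, $y$, $z$ with
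\[
x^2=uy^2+vz^2.
\]
The lowest homogeneous parts of $uy^2$ and $vz^2$ cannot cancel, since $u$ divides the first to an odd power and the second to an even power. So the right-hand side has odd order, which is absurd. Hence $\pi\circ F$ is admissible, and $W_\ell(\pi\circ F)\equiv0$.

As $\pi$ is a submersion at some point of $U$, there is a germ $(\C^2,0)\to U$ whose projection has nonzero Wronskian at $0$. It cannot be approximated by entire maps.
\end{proof}

Next we consider families. We need a criterion for a blow-up of a torus to be Oka.

\begin{proposition}\label{prop:lines}
Let $A=\C^n/\Lambda$ be a complex torus, $n\ge2$, and let $Z\subset A$ be an analytic subset of codimension at least $2$, with preimage $\widetilde Z\subset\C^n$. If there is a basis $v_1,\ldots,v_n$ of $\C^n$ such that each line $\C v_j$ has positive distance from $\widetilde Z$, then $A\setminus Z$ is Oka.
\end{proposition}

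\begin{proof}
We first check that the domain
\[
\Omega=\{(\zeta,w)\in\C\times\C^n:|w|^2<1+|\zeta|^2\}
\]
is Oka. A point $x$ lies in $\Omega$ when $(1,x)$ is positive for a Hermitian form of signature $(2,n)$. Every positive vector lies in a positive definite $2$-plane. So there is $v$ such that $(1,x)$ and $(0,v)$ span such a plane. This condition is open in $(x,v)$ and implies that $x+\C v\subset\Omega$. Hence (O1) applies. In particular, there is an entire map $\chi:\C^n\to\Omega$ with the same $1$-jet at $0$ as $w\mapsto(0,w)$.

Let $\mathscr G$ be the set of points of $\C^n$ with at most one coordinate of modulus $\ge1$. After a linear change of coordinates, $\mathscr G+\B^n$ is disjoint from $\widetilde Z$. The Mittag-Leffler function $E_{1/n}$ is entire, equals $1$ at $0$, and is $O(1/|\zeta|)$ outside the sector $|\arg\zeta|<\pi/n$; see \cite[Chap.\ 3]{GKMR}. Rotating it and multiplying by a small constant, we get entire functions $b_1,\ldots,b_n$ with $b_j(0)\ne0$ such that, for each $\zeta$, the inequality $|b_j(\zeta)|\le(1+|\zeta|)^{-1}$ fails for at most one $j$. The map $(\zeta,w)\mapsto(b_j(\zeta)w_j)_j$ takes $\Omega$ into $\mathscr G$. Composing it with $\chi$ gives an entire map $\Phi:\C^n\to\mathscr G$ with $\Phi(0)=0$ and $D\Phi(0)$ invertible.

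Fix $x\in\C^n\setminus\widetilde Z$. For $u\in\B(0,\frac12)$ let $\lambda_u(t)=u+t(x-u)$. We claim that for almost every $u$ there is $\delta>0$ such that
\begin{equation}\label{eq:distance}
\dist(\lambda_u(t),\widetilde Z)\ge\delta(1+|t|)^{-n-2},\qquad t\in\C.
\end{equation}
As $\lambda_u(1)=x$, there is $t_0>0$ such that this distance is uniformly bounded below for $|t-1|\le t_0$. The $\epsilon$-neighbourhood of $\widetilde Z$ meets a ball of radius $R\ge1$ in a set of volume $O(R^{2n}\epsilon^4)$, because $Z$ has codimension at least $2$. For fixed $t$ with $|t-1|\ge t_0$, the map $u\mapsto\lambda_u(t)$ is a similarity of ratio at least $t_0$. Using an $\epsilon$-net of values of $t$, we see that the set of $u$ for which $\dist(\lambda_u(t),\widetilde Z)<\epsilon$ for some $t$ with $t_0\le|t-1|\le R$ has measure $O(R^{2n+2}\epsilon^2)$. Take $R=2^j$ and $\epsilon=R^{-n-2}$. The Borel--Cantelli lemma proves the claim.

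Fix such a $u$. For small $\epsilon>0$ define $F:\Omega\to\C^n$ by
\[
F(\zeta,w)=\lambda_u(e^\zeta)+\Phi(\beta(\zeta)w),\qquad\beta(\zeta)=\epsilon\,e^{-(n+2)\zeta}\,\frac{1-e^{-\zeta}}\zeta.
\]
Choose $a>0$ with $e^{-a}|x-u|<\frac12$. If $\Re\zeta\le-a$, then $F(\zeta,w)\in\B^n+\mathscr G$. If $\Re\zeta\ge-a$, then $|\beta(\zeta)w|\le C\epsilon e^{-(n+2)\Re\zeta}$, so for small $\epsilon$ the same bound holds for $|\Phi(\beta(\zeta)w)|$ with a larger $C$. On this half-plane, \eqref{eq:distance} shows that $\lambda_u(e^\zeta)$ has distance at least $\delta'e^{-(n+2)\Re\zeta}$ from $\widetilde Z$, for some $\delta'>0$. Thus $F$ avoids $\widetilde Z$ if $\epsilon$ is small.

The entire map $F\circ\chi$ takes $0$ to $x$, with differential $\epsilon D\Phi(0)$. Hence $A\setminus Z$ is Oka by (O2).
\end{proof}

Wu and Zhou constructed a projective family whose fibres are dominable by $\C^n$ over one open set and are not dominable over another. They left open whether the former fibres are Oka \cite[Theorem 1.2]{WZ}. Their centres stay away from $n$ independent lines \cite[Sects.\ 2.2 and 2.3]{WZ}, so Proposition \ref{prop:lines} and (O3) show that they are. With the real subtori that they use for this purpose, we obtain the following stronger statement.

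\begin{theorem}\label{th:families}
Let $K_1,\ldots,K_p\subset\C$ be pairwise disjoint nonempty compact sets, and let $k_1,\ldots,k_p\in\{1,2,\ldots\}\cup\{\infty\}$. There is a smooth projective family $\{Y_t\}$ over the complement $S$ of a finite subset of $\C$, with all fibres birational to the same abelian variety, such that $Y_t$ has Oka dimension $k_i$ for every $t\in K_i\cap S$.
\end{theorem}

\begin{proof}
The Oka dimension of a product is the minimum of the Oka dimensions of the factors. By taking fibre products, it suffices to treat two compact sets $K$ and $K'$, with $K\ne\varnothing$, and with the values $k<\infty$ and $\infty$ respectively. Let $c=k+1$.

Let $\tau'=\operatorname{diag}(\tau,\ldots,\tau)$ be the period matrix of $G$, and $\vartheta$ its Riemann theta function. Then
\[
\vartheta_1(z)=\vartheta(z)^4,\qquad\vartheta_2(z)=\vartheta\bigl(z+(\tfrac12,\ldots,\tfrac12)\bigr)^4
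\]
are sections of $L$. Let $\Tscr_j\subset G$ be the compact real subtorus that is the image of $\R^d+\R\tau'e_j$, and put $\Tscr=\bigcup_j\Tscr_j$. Note that $\Tscr_j$ contains the image of the complex line spanned by $(\Im\tau')e_j$.

If $\tau=iI_g$, then $\vartheta$ is a product of functions of one variable, each vanishing only at $(1+i)/2$ modulo $\Z+i\Z$. On $\Tscr_j$ all coordinates except $z_j$ are real. There, $\vartheta_1$ vanishes only when $z_j\equiv(1+i)/2$, and $\vartheta_2$ only when $z_j\equiv i/2$. By compactness, $\vartheta_1$ and $\vartheta_2$ still have no common zero on $\Tscr$ when $\tau$ is near $iI_g$. We choose $\tau$ in Lemma \ref{lem:periods} accordingly.

Let $s^\nu$ be as in Lemma \ref{lem:blocking}. By Runge's theorem there are rational maps $t\mapsto s^\nu(t)\in H^0(G,L)^c$ that are as close as we wish to $s^\nu$ on $K$, and to $(\vartheta_1,\vartheta_2,0,\ldots,0)$ on $K'$. Set
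\[
Z_{I,\nu}(t)=p_I^{-1}\bigl(Z(s^\nu(t))\bigr)+b_{I,\nu},
\]
where the $b_{I,\nu}\in A$ are small and are chosen so that these subvarieties are in general position for one value $t\in K$. They are then smooth of codimension $c$ and in general position for all $t$ outside a finite set. Blowing up $A$ along them gives a smooth projective family $\{Y_t\}$.

For $t\in K\cap S$, the proof of Theorem \ref{th:main} shows that $Y_t$ has Oka dimension $k$. For $t\in K'\cap S$, each $Z_{I,\nu}(t)$ is disjoint from $p_I^{-1}(\Tscr)$. The vectors $(\Im\tau)e_j$ in the $m$ factors form a basis of the universal cover of $A$, and every $p_I$ maps the lines they span into $\Tscr$. By Proposition \ref{prop:lines} and (O3), $Y_t$ is Oka.
\end{proof}

In Theorem \ref{th:main}(b) the Oka principle fails with approximation, and it also fails with jet interpolation. We do not know whether homotopy alone can detect the failure in the same dimension, nor whether the fundamental group is essential.

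\begin{problem}
Is every continuous map from a Stein surface to a special projective manifold homotopic to a holomorphic map? Is there a simply connected special projective manifold that fails $\CAP_2$?
\end{problem}

\end{document}
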